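# Quasi-rationality for extended Weyl groups

Claude

*Autonomous unpublished manuscript*

## Introduction

We fix an algebraically closed field $\mathbf k$ of characteristic $0$. All modules are finite dimensional. A function with values in $\mathbf k$ is called *quasi-rational* if there is a root of unity $\zeta$ such that all its values lie in $\zeta\mathbf Z$.

Let $W^{(K)}$ be the Weyl group attached to a proper subset $K$ of an extended Dynkin diagram. Let $\Gamma=C\rtimes\langle c\rangle$ be a group acting on the diagram and preserving $K$, as in 3.1. Lusztig's quasi-rationality theorem [L2, Proposition 39.7] concerns the functions $w\mapsto\operatorname{tr}(w\gamma,E)$ on $W^{(K)}$, where $\gamma\in\Gamma$ and $E$ is a simple $\mathbf k[W^{(K)}\Gamma]$-module. It is the main result of [L2, §39], where it is applied to character sheaves. The purpose of this paper is to give a short proof of it. The other topics of [L2] (§§36–38) are independent of this theorem and are not considered here.

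The proof in [L2] begins by extending modules to metacyclic groups of automorphisms, by a calculation with generators and relations (39.2). It then applies Clifford theory at two levels and compares scalars attached to different isotypic components (39.5). It ends with a discussion of cases, one of which is corrected in the introduction of [L3]. Our proof rests on the remark that, apart from triality, *the square of any element of $Cc$ is central in $\Gamma$*. Given this, one application of Schur's lemma replaces the comparison of scalars.

In Section 1 we show that a simple module of a Weyl group extends, over $\mathbf Q$, to its stabilizer in the group of diagram automorphisms. This is essentially known. The cyclic case is in [L1, 3.2]. Bonnafé [B, Proposition 29.1] gives an extension with rational character for an arbitrary stabilizer; see also [DM, 0.2] and, for a proof of extendability by Springer theory, [ABPS, Proposition 4.3]. We include a brief proof. It combines the standard wreath product construction with the remark, taken from [L2, 39.2], that the automorphism group of an irreducible root system is a Weyl group. It uses neither preferred extensions nor explicit models of representations.

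In Section 2 we prove quasi-rationality for any finite group $\Gamma$ acting by diagram automorphisms and any $\gamma\in\Gamma$ whose square is central. I have not found this criterion in the literature.

In Section 3 we deduce the theorem. Its statement needs one correction. In the arXiv version of [L2], to which our numbers refer, 39.7 is asserted for all $\gamma\in\Gamma$, while the lemma 39.5 on which it depends treats only $\gamma\in Cc$. The assertion can fail outside this coset: in type $A_4$, with $K=\emptyset$ and $\Gamma$ dihedral of order $10$, one of the traces is $2\cos(2\pi/5)$. We prove the assertion for all $\gamma\in Cc$, and for all other $\gamma\in\Gamma$ except for one family in type $A$. We show by examples that this exception is necessary.

Besides elementary representation theory of finite groups, we use only the rationality of representations of Weyl groups and the tables of root systems. Both are also used in [L2].

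## Contents

1. Rational extensions.
2. Elements with central square.
3. Quasi-rationality.

## 1. Rational extensions

**1.1.** Let $R$ be a reduced root system, not necessarily irreducible, with basis $\Delta$ and Weyl group $W$. Let $\operatorname{Aut}(\Delta)$ be the group of permutations of $\Delta$ which preserve the Cartan integers. Then $\operatorname{Aut}(R)=W\rtimes\operatorname{Aut}(\Delta)$. For a group $B$ acting on $W$ we write $WB$ for the semidirect product. For a $\mathbf Q$-vector space $V$ we set $V_{\mathbf k}=\mathbf k\otimes V$. The stabilizer of a module means the stabilizer of its isomorphism class. We recall three classical facts.

(a) *Every simple $\mathbf k[W]$-module is defined over $\mathbf Q$. In particular, simple $\mathbf Q[W]$-modules are absolutely simple.*

See [Be], [S].

(b) *If $R$ is irreducible, then $\operatorname{Aut}(\Delta)$ has order at most $2$ or is the symmetric group $\mathfrak S_3$, and $\operatorname{Aut}(R)$ is isomorphic to a Weyl group.*

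Indeed, by [Bo, VI, §4], $\operatorname{Aut}(R)$ is $W\times\{\pm1\}$ in types $A_r$ $(r\ge2)$ and $E_6$. It is the Weyl group of type $B_r$ in type $D_r$ $(r\ge5)$, and the Weyl group of type $F_4$ in type $D_4$. In the other types it is $W$.

(c) *Let $G'$ be a normal subgroup of a finite group $G$, and let $X$ be a simple $\mathbf k[G']$-module with stabilizer $G_X$. Induction is a bijection from the simple $\mathbf k[G_X]$-modules containing $X$ to the simple $\mathbf k[G]$-modules containing $X$, up to isomorphism. Its inverse takes a module to its $X$-isotypic component.*

This is the Clifford correspondence [I, 6.11].

**Lemma 1.2.** *Assume that $R$ is irreducible. Let $V$ be a simple $\mathbf Q[W]$-module with stabilizer $B$ in $\operatorname{Aut}(\Delta)$. Then $V$ extends to a $\mathbf Q[WB]$-module. Moreover, $|B|\ne3$.*

We first extend $V_{\mathbf k}$. For $b\in B$ choose $T_b\in GL(V_{\mathbf k})$ such that $T_bwT_b^{-1}=b(w)$ on $V_{\mathbf k}$ for all $w\in W$. By Schur's lemma, any relation in $B$ is satisfied by these operators up to a scalar.

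If $B$ is cyclic of order $m$ with generator $b$, we rescale $T_b$ so that $T_b^m=1$. Otherwise $B=\mathfrak S_3$ is generated by two involutions $a,b$, and we rescale so that $T_a^2=T_b^2=1$. The scalar $(T_aT_b)^3$ is conjugated by $T_a$ to its inverse, hence equals $\pm1$. Changing the sign of $T_a$ if necessary, we make it $1$. In either case $V_{\mathbf k}$ extends to $WB$. We show:

(a) *any extension $\tilde V$ of $V_{\mathbf k}$ to a $\mathbf k[WB]$-module is defined over $\mathbf Q$.*

By 1.1(c), the module $M=\operatorname{Ind}_{WB}^{\operatorname{Aut}(R)}\tilde V$ is simple and its $V_{\mathbf k}$-isotypic component is $\tilde V$. By 1.1(a),(b), it has a $\mathbf Q$-form $M_0$. The $V$-isotypic component of $M_0$ is stable under $WB$ and is a $\mathbf Q$-form of $\tilde V$. This proves (a). This $\mathbf Q$-form is isomorphic to $V$ as a $W$-module, so the first assertion follows.

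Suppose that $B=\langle b\rangle$ has order $3$. By (a), both $\tilde V$ and its twist by a non-trivial character of $B$ have rational traces. Hence $\operatorname{tr}(wb,\tilde V)=0$ for all $w\in W$. This is impossible, since $W$ spans $\operatorname{End}(\tilde V)$ and $b$ acts invertibly. The lemma is proved.

**Proposition 1.3.** *Let $R$ be arbitrary. Let $V$ be a simple $\mathbf Q[W]$-module with stabilizer $B$ in $\operatorname{Aut}(\Delta)$. Then $V$ extends to a $\mathbf Q[WB]$-module.*

Let $\Delta_i$ be the connected components of $\Delta$ and let $W_i$ be their Weyl groups. By 1.1(a) we have $V=\bigotimes_iV_i$, where the simple $\mathbf Q[W_i]$-modules $V_i$ are determined by $V$ up to isomorphism. Let $B_i$ be the stabilizer of $V_i$ in $\operatorname{Aut}(\Delta_i)$.

Call two components equivalent if some isomorphism between their Dynkin diagrams carries one of the two modules to the other. Let $J$ be a set of representatives for this relation, and let $m_j$ be the size of the class of $j\in J$. Identify each component with its representative by such an isomorphism. An element of $\operatorname{Aut}(\Delta)$ lies in $B$ exactly when it permutes the components within each class and, under these identifications, is given on each of them by an element of the corresponding $B_j$. Thus
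$$V=\bigotimes_{j\in J}V_j^{\otimes m_j},\qquad WB=\prod_{j\in J}\big((W_jB_j)^{m_j}\rtimes\mathfrak S_{m_j}\big).$$
We let $W_jB_j$ act on $V_j$ as in 1.2, and we let $\mathfrak S_{m_j}$ permute the factors of $V_j^{\otimes m_j}$. This is the required extension.

## 2. Elements with central square

**2.1.** Let $R,\Delta,W$ be as in 1.1. Let $\Gamma$ be a finite group with a homomorphism $\Gamma\to\operatorname{Aut}(\Delta)$, and let $E$ be a simple $\mathbf k[W\Gamma]$-module. Choose a simple $\mathbf Q[W]$-module $V$ such that $V_{\mathbf k}$ occurs in $E$, and let $H$ be its stabilizer in $\Gamma$. By 1.3 we may regard $V$ as a $\mathbf Q[WH]$-module.

The group $H$ acts on $U=\operatorname{Hom}_W(V_{\mathbf k},E)$ by $h:f\mapsto hfh^{-1}$. We view $U$ as a $WH$-module on which $W$ acts trivially. Evaluation identifies the $WH$-module $V_{\mathbf k}\otimes U$ with the $V_{\mathbf k}$-isotypic component of $E$. By 1.1(c), this module is simple and induces to $E$. Hence $U$ is a simple $\mathbf k[H]$-module, and for $w\in W$, $\gamma\in\Gamma$ we have
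$$\operatorname{tr}(w\gamma,E)=\sum_y\operatorname{tr}(y^{-1}w\gamma y,V)\operatorname{tr}(y^{-1}\gamma y,U).$$
Here $y$ runs over representatives of those cosets $yH\subset\Gamma$ for which $y^{-1}\gamma y\in H$. The traces on $V$ are rational numbers and algebraic integers, so they lie in $\mathbf Z$.

Let $H_\gamma$ be the set of elements of $H$ which are conjugate to $\gamma$ in $\Gamma$. The formula above gives:

(a) *if $H_\gamma$ is empty, or if $\gamma'\mapsto\operatorname{tr}(\gamma',U)$ is quasi-rational on $H_\gamma$, then $w\mapsto\operatorname{tr}(w\gamma,E)$ is quasi-rational on $W$.*

**Proposition 2.2.** *In the setup of 2.1, let $\gamma\in\Gamma$ be such that $\gamma^2$ is central in $\Gamma$. Then $w\mapsto\operatorname{tr}(w\gamma,E)$ is quasi-rational on $W$.*

We may assume that $H_\gamma\ne\emptyset$. Every $\gamma'\in H_\gamma$ satisfies $\gamma'^2=\gamma^2$. Hence $\gamma^2$ lies in the centre of $H$, and it acts on $U$ as a scalar $\zeta^2$, with $\zeta$ a root of unity. All eigenvalues of any $\gamma'\in H_\gamma$ on $U$ are then $\pm\zeta$, so that $\operatorname{tr}(\gamma',U)\in\zeta\mathbf Z$. The proposition follows from 2.1(a).

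## 3. Quasi-rationality

**3.1.** From now on $R$ is irreducible. Let $\theta$ be the highest root, and let $\tilde\Delta=\Delta\cup\{-\theta\}$ be the set of vertices of the extended Dynkin diagram. Let $\Omega$ be the stabilizer of $\tilde\Delta$ in $W$. The group $\operatorname{Aut}(\Delta)$ fixes $\theta$ and normalizes $\Omega$. The following facts are in [Bo, VI, §4 and the tables].

(a) *$\Omega$ is cyclic or is the Klein four-group. It has order $r+1$ in type $A_r$, order $3$ in type $E_6$, and order dividing $4$ in the other types.*

(b) *In type $D_4$, the group $\Omega\rtimes\operatorname{Aut}(\Delta)$ is the symmetric group on the four end vertices of $\tilde\Delta$, and $\Omega$ is its normal four-group. In type $E_6$ it is the symmetric group on the three arms of $\tilde\Delta$.*

Let $c\in\operatorname{Aut}(\Delta)$ have order $n$. Then $n\le3$, and $n=3$ occurs only in type $D_4$. Let $K\subsetneq\tilde\Delta$ be stable under $c$. Let $C$ be a subgroup of $\Omega$ which stabilizes $K$ and is normalized by $c$. Let $N$ be a positive multiple of $n$. We form $\Gamma=C\rtimes\langle c\rangle$, where $\langle c\rangle$ now denotes a cyclic group of order $N$ whose generator acts as $c$.

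The set $K$ is a basis of a root system. Its Weyl group $W^{(K)}$ is generated by the reflections in the roots of $K$. Since $\Gamma$ acts on $K$ by diagram automorphisms, Section 2 applies to $W^{(K)}\Gamma$.

This is the setup of [L2, 39.6], expressed with roots instead of reflections. There one is given a conjugacy class $\mathcal X$ of reflections. We choose $R$ so that $\mathcal X$ consists of the reflections in long roots. Then the longest element of $\mathcal X$ is the reflection in $\theta$, and the group $\operatorname{Aut}(W,I,\mathcal X)$ of [L2] is $\operatorname{Aut}(\Delta)$. Our $\Omega$ is the cyclic group or four-group used in the proof of [L2, 39.7].

**Theorem 3.2.** *Let $E$ be a simple $\mathbf k[W^{(K)}\Gamma]$-module and let $\gamma=xc^j\in\Gamma$, where $x\in C$. Exclude the following case:*

$(*)$ *$R$ is of type $A$, $n=2$, $j$ is even and $x^4\ne1$.*

*Then there is a root of unity $\zeta\in\mathbf k$ such that $\operatorname{tr}(w\gamma,E)\in\zeta\mathbf Z$ for all $w\in W^{(K)}$. In particular, this holds in every type for every $\gamma\in Cc$.*

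The element $c^n$ is central in $W^{(K)}\Gamma$, so it acts on $E$ as a scalar. As in [L2], we make this scalar $1$ by tensoring $E$ with a character of $\Gamma/C$. This multiplies the traces under consideration by one root of unity. We may therefore assume that $N=n$ and $0\le j<n$.

In each of the following cases $\gamma^2$ is central in $\Gamma$, and the theorem follows from 2.2.

(i) $n=1$ or $C=\{1\}$. Then $\Gamma$ is abelian.

(ii) $n=2$ and $j=1$. Then $\gamma^2=x\cdot cxc^{-1}$ lies in the abelian group $C$ and commutes with $c$.

(iii) $j=0$ and $x^4=1$. Then either $\gamma^2=1$, or $\Omega$ is cyclic and $\gamma^2$ is its only involution.

Assume that none of (i)–(iii) holds. If $j\ne0$, then $n=3$ and $R$ is of type $D_4$. In this case $C=\Omega$, since $c$ permutes the involutions of $\Omega$ cyclically, so $\Gamma$ is the alternating group $\mathfrak A_4$. If $j=0$, then $x^4\ne1$. By 3.1(a) and the exclusion of $(*)$, $R$ is then of type $E_6$ and $\Gamma=\mathfrak S_3$. In both cases $\gamma$ has order $3$.

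We apply 2.1(a), and may assume that $H_\gamma\ne\emptyset$. A subgroup of order $3$ is maximal in $\mathfrak A_4$ and in $\mathfrak S_3$. Hence $H=\Gamma$ or $|H|=3$.

If $H=\Gamma$, the trace on $U$ is constant on $H_\gamma$. By the character tables of $\mathfrak A_4$ and $\mathfrak S_3$, its value is $0$ or a root of unity, so 2.1(a) applies.

If $|H|=3$ and $\Gamma=\mathfrak A_4$, then $H$ maps injectively to the abelian group $\Gamma/C$. Hence $H_\gamma$ is a single element. Since $\dim U=1$, 2.1(a) applies again.

It remains to show that $|H|=3$ cannot occur in type $E_6$. If $K$ consists of the branch vertex and its three neighbours, then $K$ is of type $D_4$ and $\Gamma=\operatorname{Aut}(K)$, so that $|H|\ne3$ by 1.2. For any other $\Gamma$-stable proper subset $K$ we have $W^{(K)}=W_0\times W_1^3$. Here $W_0$ has order at most $2$ and is centralized by $\Gamma$, while $\Gamma$ permutes the three copies of $W_1$, one for each arm. A simple module which is stable under a $3$-cycle has the form $V_0\otimes V_1^{\otimes3}$, and so is stable under all of $\Gamma$. The theorem is proved.

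**3.3.** We show:

(a) *for every positive integer $d$ not dividing $4$, the conclusion of 3.2 fails in some instance of $(*)$ in which $x$ has order $d$.*

Let $R$ be of type $A_{4d-1}$. Identify $\tilde\Delta$ with $\mathbf Z/4d$, with $-\theta$ corresponding to $0$. Let $c(i)=-i$, $N=2$, $x(i)=i+4$ and $C=\langle x\rangle$. Let $K$ be the set of odd residues. Then $W^{(K)}$ is elementary abelian, with generators $s_i$ $(i\in K)$.

Define a character $\chi$ of $W^{(K)}$ by $\chi(s_i)=1$ if $i\equiv1\bmod4$ and $\chi(s_i)=-1$ if $i\equiv3\bmod4$. Its stabilizer in $\Gamma$ is $C$. Extend $\chi$ to $W^{(K)}C$ by sending $x$ to a primitive $d$-th root of unity $\eta$. Let $E$ be the induced $\mathbf k[W^{(K)}\Gamma]$-module, which is simple by 1.1(c). We have
$$\operatorname{tr}(x,E)=\eta+\eta^{-1},\qquad\operatorname{tr}(s_1x,E)=\eta-\eta^{-1}.$$
If both numbers belonged to $\zeta\mathbf Z$, then so would $2\eta$ and $2\eta^{-1}$. Then $\eta^2$ would be rational, and hence $\eta^4=1$. This contradicts the choice of $d$ and proves (a).
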